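\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Preduals of JBW$^*$-triples are 1-Plichko: a direct proof]
{A direct proof that preduals of JBW$^*$-triples are 1-Plichko spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohata, Hamhalter, Kalenda, Peralta and Pfitzner proved that the predual of a
JBW$^*$-triple $M$ is 1-Plichko, that it is weakly Lindel\"of determined
exactly when $M$ is $\sigma$-finite, and that it is then weakly compactly
generated. We give a short proof which treats all JBW$^*$-triples at once. A
linearly dense subset of the predual is built from orthonormal systems, and
Bessel's inequality shows that its $\Sigma$-subspace contains every support
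tripotent. The proof uses neither the classification of JBW$^*$-triples, nor
the case of von Neumann algebras, nor any theorem about Plichko spaces. It also
yields the known description of the $\Sigma$-subspace and the real case.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the non-separable Banach space structure of preduals of
JBW$^*$-triples, a class which includes the preduals of von Neumann algebras
and of JBW$^*$-algebras. Its purpose is to verify the 1-Plichko property of
these spaces straight from the definition. Let $X$ be a Banach space. Each
linearly dense set $S\subset X$ determines a \emph{$\Sigma$-subspace}
\[
D(S)=\{x^*\in X^*: x^*(s)\neq0\text{ for only countably many }s\in S\}.
\]
The space $X$ is \emph{1-Plichko} if $S$ can be chosen so that $D(S)$ is
1-norming, that is,
\[
\norm{x}=\sup\{|x^*(x)|: x^*\in D(S),\ \norm{x^*}\le1\}\qquad(x\in X).
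\]
It is \emph{weakly Lindel\"of determined} (WLD) if $S$ can be chosen so that
$D(S)=X^*$. It is \emph{Hilbert generated} if some bounded operator from a
Hilbert space to $X$ has dense range. The image of the unit ball under such an
operator is weakly compact and linearly dense, so $X$ is then \emph{weakly
compactly generated} (WCG). For the reformulations of the 1-Plichko property by
means of Markushevich bases and projectional skeletons, see \cite{Kal00,Kub}.
\smallskip

Kalenda \cite{Kal08} established this property for preduals of semifinite von
Neumann algebras. Bohata, Hamhalter and Kalenda removed semifiniteness in
\cite{BHK1}, and treated JBW$^*$-algebras in \cite{BHK2} with the aid of
elementary submodels. Together with Peralta and Pfitzner they then obtained the
following result \cite[Theorems 1.1 and 3.1]{BHKPP}, which we prove anew.

\begin{theorem}\label{t:main}
Let $M$ be a JBW$^*$-triple with predual $M_*$.
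\begin{enumerate}
\item[$(a)$] $M_*$ is 1-Plichko.
\item[$(b)$] $M_*$ is WLD if and only if $M$ is $\sigma$-finite.
\item[$(c)$] If $M$ is $\sigma$-finite, then $M_*$ is Hilbert generated, and
hence WCG.
\end{enumerate}
\end{theorem}

The proof of $(a)$ in \cite{BHKPP} splits $M$ according to the Horn--Neher
classification \cite{Ho,HN}. Some summands are reduced to the theorem of
\cite{BHK1} by means of tensor products and bicontractive projections. The
others are handled through Bochner spaces, and the pieces are joined by
stability theorems for $\Sigma$-subspaces. The variant sketched in
\cite[Remark 5.4]{BHKPP} needs the classification too, as well as the theorem
of \cite{BHK2}. We know of no other proof in the literature.
\smallskip

None of these tools is used here. We take a maximal family of normal
functionals $\varphi$ with orthogonal supports $e_\varphi$ and, for each of
them, a maximal orthonormal set for the form $\varphi\{x,y,e_\varphi\}$. The
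set $S$ consists of the resulting Fourier coefficient functionals. Maximality
makes $S$ linearly dense, and two summability estimates put all support
tripotents in $D(S)$.
\smallskip

The individual ingredients come from earlier work. The forms are due to Barton
and Friedman \cite{BF}, and their kernels were computed by Edwards and
R\"uttimann \cite[Lemma 4.1]{ER98}. Maximal orthogonal families are the starting
point of \cite{BHK1,BHK2}, and orthonormal bases serve to produce WLD spaces in
\cite[Proposition 2.3]{BHK1}. Closest to our argument are two passages of
\cite{BHKPP}. Proposition 3.2 there uses the coefficient functionals of a single
form. Propositions 5.2 and 5.3 contain the counting argument of our
Lemma~\ref{l:count}, applied to study the $\Sigma$-subspace after its existence
has been derived from the classification. We include proofs of what we borrow.

Our contribution is the observation that these ingredients already prove the
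theorem, because $M_*$ need not be decomposed at all. The subspaces generated by
the coefficient functionals of different forms may overlap, so they do not give
an unconditional sum as in \cite{BHK1}. This does no harm, since the norming
elements can be exhibited directly.
\smallskip

Section~\ref{s:prelim} lists the facts we quote and proves two lemmas.
Part $(a)$ is proved in Section~\ref{s:general}, and parts $(b)$ and $(c)$ in
Section~\ref{s:sigma}. The last two sections are not needed for
Theorem~\ref{t:main}. They show that the same construction gives the description
of the $\Sigma$-subspace and the real version of the theorem found in
\cite{BHKPP}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Background on JBW$^*$-triples}
A \emph{JB$^*$-triple} is a complex Banach space $M$ with a continuous product
$\{x,y,z\}=L(x,y)z$, linear and symmetric in $x,z$ and conjugate-linear in $y$,
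such that
\[
[L(x,y),L(a,b)]=L(\{x,y,a\},b)-L(a,\{y,x,b\}),
\]
each $L(x,x)$ is hermitian with non-negative spectrum, and
$\norm{\{x,x,x\}}=\norm{x}^3$. It is a \emph{JBW$^*$-triple} if it has a predual
$M_*$. We fix such an $M$ and regard the elements of $M_*$ as the
weak$^*$-continuous (or \emph{normal}) functionals on $M$. By continuity there
is a constant $K$ with $\norm{\{x,y,z\}}\le K\norm{x}\norm{y}\norm{z}$.

A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. Its norm is $0$ or $1$,
and its \emph{Peirce subspaces} are
\[
M_j(e)=\{x\in M:\{e,e,x\}=\tfrac j2x\}\qquad(j\in\mathbb Z).
\]
For tripotents $u,v$ we write $u\perp v$, and call them \emph{orthogonal}, if
$v\in M_0(u)$. The usual partial order is given by $v\le u$ if $u-v$ is a
tripotent orthogonal to $v$; in that case $v\in M_2(u)$. The triple $M$ is
\emph{$\sigma$-finite} if every orthogonal family of non-zero tripotents in $M$
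is countable (cf.\ \cite[Proposition 3.1]{ER98}).
\smallskip

The following five standard facts are all that we quote from Jordan theory for
Theorem~\ref{t:main}.

\begin{enumerate}
\item[(F1)] The triple product is separately weak$^*$-continuous \cite{BT}.

\item[(F2)] \emph{Peirce calculus} (\cite[\S1]{FR}, \cite{Chu}). Let $e$ be a
tripotent. Then $M=M_2(e)\oplus M_1(e)\oplus M_0(e)$, the other $M_j(e)$ being
zero. The associated projections $P_j(e)$ are contractive and
weak$^*$-continuous, and
\begin{gather*}
\{M_i(e),M_j(e),M_k(e)\}\subset M_{i-j+k}(e),\\
\{M_2(e),M_0(e),M\}=\{M_0(e),M_2(e),M\}=\{0\}.
\end{gather*}
In particular, each $M_j(e)$ is a weak$^*$-closed subtriple. Moreover, $M_2(e)$
is a JBW$^*$-algebra with unit $e$, product $x\circ y=\{x,e,y\}$ and involution
$x^*=\{e,x,e\}$. Thus it has a normal state if $e\ne0$
\cite[Theorem 4.4.16]{HOS}.

\item[(F3)] If $e$ is a tripotent and $0\neq x\in M_1(e)\cup M_2(e)$, then
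$\{x,x,e\}$ is a non-zero positive element of $M_2(e)$. For $x\in M_2(e)$ this
element is $x\circ x^*$. For $x\in M_1(e)$ see \cite[Lemma 1.5]{FR}, or
\cite{Pe} for a proof from the axioms.

\item[(F4)] Each norm-one $\varphi\in M_*$ has a \emph{support tripotent}
$e_\varphi$: we have $\varphi=\varphi P_2(e_\varphi)$, and $\varphi$ restricts
to a faithful state of $M_2(e_\varphi)$. In particular, $\varphi(e_\varphi)=1$.
Every tripotent $u$ with $\varphi(u)=1$ satisfies $e_\varphi\le u$
\cite[Proposition 2 and its proof]{FR}.

\item[(F5)] Each $x\in M$ has a \emph{range tripotent} $r(x)$. It satisfies
$x\in M_2(r(x))$ and lies in the weak$^*$-closed real-linear span of the odd
powers $L(x,x)^nx$, $n\ge0$ \cite[\S3]{ER88}.
\end{enumerate}

If $u\perp v$, then (F2) gives $\{v,v,x\}=\{x,v,v\}=0$ for every $x\in M_2(u)$.
Hence
\begin{equation}\label{e:orth}
u\perp v\quad\Longrightarrow\quad L(u,v)=0\ \text{ and }\ M_2(u)\subset M_0(v).
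\end{equation}
Since $u\in M_2(u)$, this also shows that orthogonality is symmetric.

\subsection{Seminorms and orthogonal families}
For a norm-one $\varphi\in M_*$ put
\[
\ip{x}{y}_\varphi=\varphi\{x,y,e_\varphi\}\qquad(x,y\in M).
\]

\begin{lemma}\label{l:kernel}
The form $\ip{\cdot}{\cdot}_\varphi$ is hermitian and positive semidefinite. The
seminorm $\norm{x}_\varphi=\ip{x}{x}_\varphi^{1/2}$ satisfies
$\norm{x}_\varphi^2\le K\norm{x}^2$ and vanishes exactly on $M_0(e_\varphi)$.
\end{lemma}

\begin{proof}
Write $e=e_\varphi$ and $x_j=P_j(e)x$. By (F2), $\{x_0,x_0,e\}=0$ and
$\{x_i,x_j,e\}\in M_{i-j+2}(e)$. For $i\neq j$ the latter space is annihilated
by $\varphi=\varphi P_2(e)$. Therefore
\[
\ip{x}{x}_\varphi=\varphi\{x_2,x_2,e\}+\varphi\{x_1,x_1,e\}.
\]
By (F3) and the faithfulness of $\varphi$ on $M_2(e)$, this number is
non-negative, and it is zero exactly when $x_2=x_1=0$. A sesquilinear form which
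is real on the diagonal is hermitian. The estimate follows from the choice of
$K$.
\end{proof}

\begin{lemma}\label{l:count}
Let $(u_i)_{i\in I}$ be an orthogonal family of tripotents and let $\psi\in M_*$
have norm one. Then $\sum_{i\in I}|\psi(u_i)|\le1$, and $u_i\perp e_\psi$ for
all but countably many $i$.
\end{lemma}

\begin{proof}
Let $F\subset I$ be finite. Choose scalars $\alpha_i$ of modulus one with
$\alpha_i\psi(u_i)=|\psi(u_i)|$, and put $w=\sum_{i\in F}\alpha_iu_i$. By
\eqref{e:orth}, $L(w,w)=\sum_{i\in F}L(u_i,u_i)$. It follows that $L(w,w)w=w$,
so $\norm{w}\le1$, and that
\[
\sum_{i\in F}|\psi(u_i)|=\psi(w)\le1,\qquad
\sum_{i\in F}\norm{u_i}_\psi^2=\norm{w}_\psi^2\le K.
\]
As $F$ is arbitrary, the first assertion holds, and $\norm{u_i}_\psi=0$ for all
but countably many $i$. For these $i$, Lemma~\ref{l:kernel} gives
$u_i\in M_0(e_\psi)$.
\end{proof}

\section{Preduals of general JBW$^*$-triples}\label{s:general}

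This section contains the proof of Theorem~\ref{t:main}$(a)$. By Zorn's lemma,
choose
\begin{itemize}
\item a maximal set $\Phi$ of norm-one elements of $M_*$ such that
$e_\varphi\perp e_\psi$ for distinct $\varphi,\psi\in\Phi$;
\item for each $\varphi\in\Phi$, a maximal set $B_\varphi\subset M$ which is
orthonormal for $\ip{\cdot}{\cdot}_\varphi$.
\end{itemize}
The sets $B_\varphi$ are taken in $M$ itself, with no quotient or completion.
Put
\[
S_\varphi=\{\ip{\cdot}{b}_\varphi: b\in B_\varphi\},\qquad
S=\bigcup_{\varphi\in\Phi}S_\varphi .
\]
By (F1), $S\subset M_*$. Finally, for $x\in M$ let
\[
\Phi_x=\{\varphi\in\Phi: x\notin M_0(e_\varphi)\}.
\]

\begin{theorem}\label{t:general}
The set $S$ is linearly dense in $M_*$. The $\Sigma$-subspace $D(S)$ contains
every $x\in M$ for which $\Phi_x$ is countable, and all support tripotents are
of this kind. Consequently, $D(S)$ is 1-norming and $M_*$ is 1-Plichko.
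\end{theorem}

\begin{proof}
\emph{Step 1: the space $Z=\bigcap_{\varphi\in\Phi}M_0(e_\varphi)$ is zero.}
Suppose not. Being a weak$^*$-closed subtriple, $Z$ contains a non-zero
tripotent $u$, by (F5). Composing a normal state of $M_2(u)$ with $P_2(u)$, we
get $\psi\in M_*$ with $\norm{\psi}=\psi(u)=1$. By (F4) and \eqref{e:orth},
\[
0\neq e_\psi\in M_2(u)\subset Z.
\]
So $e_\psi\perp e_\varphi$ for all $\varphi\in\Phi$. Hence $\psi\notin\Phi$, and
$\psi$ can be added to $\Phi$, contrary to maximality.
\smallskip

\emph{Step 2: $S$ is linearly dense.}
Let $x\in M$ and $\varphi\in\Phi$. Bessel's inequality reads
\begin{equation}\label{e:bessel}
\sum_{b\in B_\varphi}|\ip{x}{b}_\varphi|^2\le\norm{x}_\varphi^2 .
\end{equation}
If the left-hand side is zero, then so is the right-hand side, since otherwise
$x/\norm{x}_\varphi$ could be added to $B_\varphi$. Thus, by
Lemma~\ref{l:kernel},
\begin{equation}\label{e:detect}
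\varphi\in\Phi_x\quad\Longleftrightarrow\quad
s(x)\neq0\text{ for some }s\in S_\varphi .
\end{equation}
An element of $M$ annihilated by $S$ therefore belongs to $Z=\{0\}$. By the
Hahn--Banach theorem, $S$ is linearly dense.
\smallskip

\emph{Step 3: $D(S)$ is 1-norming.}
Let $x\in M$. By \eqref{e:bessel}, each $S_\varphi$ has only countably many
members which do not vanish at $x$. By \eqref{e:detect}, it has none unless
$\varphi\in\Phi_x$. Hence $x\in D(S)$ whenever $\Phi_x$ is countable.

Now let $\psi\in M_*$ have norm one. Lemma~\ref{l:count}, applied to the family
$(e_\varphi)_{\varphi\in\Phi}$, shows that $e_\psi\in M_0(e_\varphi)$ for all
but countably many $\varphi$. In other words, $\Phi_{e_\psi}$ is countable, and
so $e_\psi\in D(S)$. Since $\norm{e_\psi}=\psi(e_\psi)=1$, the proof is
complete.
\end{proof}

\section{The case of $\sigma$-finite JBW$^*$-triples}\label{s:sigma}

We keep the notation of Section~\ref{s:general} and finish the proof of the main
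theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}$(b)$ and $(c)$]
Suppose that $M$ is $\sigma$-finite. Then $\Phi$ is countable, so $D(S)=M$ by
Theorem~\ref{t:general}, and $M_*$ is WLD. List $\Phi$ as a finite or infinite
sequence $\varphi_1,\varphi_2,\dots$ and let
$\Gamma=\{(n,b): b\in B_{\varphi_n}\}$. For finitely supported
$c\in\ell_2(\Gamma)$ define
\[
Tc=\sum_{(n,b)\in\Gamma}2^{-n}c_{n,b}\,\ip{\cdot}{b}_{\varphi_n}\in M_* .
\]
The Cauchy--Schwarz inequality and \eqref{e:bessel} give
\[
|(Tc)(x)|^2\le\norm{c}_2^2\sum_n4^{-n}\norm{x}_{\varphi_n}^2
\le K\norm{c}_2^2\norm{x}^2\qquad(x\in M).
\]
So $T$ extends to a bounded operator from $\ell_2(\Gamma)$ to $M_*$. Its range
contains $S$, hence $M_*$ is Hilbert generated.
\smallskip

Conversely, suppose that $D(A)=M$ for some linearly dense set $A\subset M_*$.
Let $(u_i)_{i\in I}$ be an orthogonal family of non-zero tripotents. The sets
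\[
A_i=\{a\in A: a(u_i)\neq0\}
\]
are non-empty. Choose a maximal $J\subset I$ such that the sets $A_j$, $j\in J$,
are pairwise disjoint. By Lemma~\ref{l:count},
\begin{equation}\label{e:sum}
\sum_{i\in I}|\psi(u_i)|\le\norm{\psi}\qquad(\psi\in M_*).
\end{equation}
Thus there is $x\in M=(M_*)^*$ with $\psi(x)=\sum_{j\in J}\psi(u_j)$ for all
$\psi\in M_*$. If $j\in J$ and $a\in A_j$, then $a(x)=a(u_j)\ne0$. Since
$x\in D(A)$, the set $C=\bigcup_{j\in J}A_j$ is countable. By the maximality of
$J$, every $A_i$ meets $C$. By \eqref{e:sum}, each element of $C$ lies in $A_i$
for only countably many $i$. Hence $I$ is countable, and $M$ is $\sigma$-finite.
\end{proof}

Since WCG spaces are WLD \cite{AL}, it also follows that $M_*$ is WCG only when
$M$ is $\sigma$-finite.

\section{Description of the $\Sigma$-subspace}

Although $S$ depends on several choices, $D(S)$ does not. A tripotent $u$ is
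\emph{$\sigma$-finite} if every orthogonal family of non-zero tripotents below
$u$ is countable. Following \cite{BHKPP}, let $M_\sigma$ be the union of the
spaces $M_2(u)$ over all $\sigma$-finite tripotents $u$. The next theorem
recovers the descriptions in \cite[Theorem 4.1 and Proposition 5.3]{BHKPP}. For
it we quote one more fact: every non-zero $\sigma$-finite tripotent is a support
tripotent \cite[Theorem 3.2]{ER98}.

\begin{theorem}
We have $D(S)=\{x\in M:\Phi_x\text{ is countable}\}=M_\sigma$. In particular,
$M_\sigma$ is a 1-norming $\Sigma$-subspace of $M$.
\end{theorem}

\begin{proof}
Call the middle set $E$. By Theorem~\ref{t:general}, $E$ contains all support
tripotents and $E\subset D(S)$.

Let $s\in S$, and let $u$ be the support tripotent of $s/\norm{s}$. Since
$s(u)\neq0$, \eqref{e:detect} shows that $s\in S_\varphi$ only for $\varphi$ in
the countable set $\Phi_u$. If now $x\in D(S)$, then only countably many
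$s\in S$ are non-zero at $x$, and each of them lies in $S_\varphi$ for only
countably many $\varphi$. So $x\in E$, again by \eqref{e:detect}. This proves
the first equality.

For the second one, observe that \eqref{e:orth} gives $\Phi_y\subset\Phi_u$
whenever $u$ is a tripotent and $y\in M_2(u)$. As all $\sigma$-finite tripotents
belong to $E$, we get $M_\sigma\subset E$.

Conversely, let $x\in E$. By (F5), $\Phi_{r(x)}\subset\Phi_x$. Let
$(u_i)_{i\in I}$ be an orthogonal family of non-zero tripotents below $r(x)$.
Each $\Phi_{u_i}$ is contained in the countable set $\Phi_{r(x)}$, and is
non-empty by Step 1 of the proof of Theorem~\ref{t:general}. By
Lemma~\ref{l:count}, a given $\varphi$ lies in $\Phi_{u_i}$ for only countably
many $i$. Hence $I$ is countable. Thus $r(x)$ is $\sigma$-finite and
$x\in M_\sigma$.
\end{proof}

\section{Preduals of real JBW$^*$-triples}

A \emph{real JBW$^*$-triple} is a closed real subtriple $N$ of a JB$^*$-triple
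which is a dual Banach space. We use the following description
(\cite{IKR,MP}; see also \cite[\S6]{BHKPP}). There are a JBW$^*$-triple $M$ and
a weak$^*$-continuous conjugate-linear isometry $\tau$ of $M$, of period two and
preserving the triple product, whose fixed point set is $N$. For $\psi\in M_*$
put $\psi^\sharp(x)=\overline{\psi(\tau x)}$, and call $\psi$ \emph{symmetric}
if $\psi^\sharp=\psi$. Restriction to $N$ maps the symmetric functionals
isometrically onto $N_*$.

We call $N$ $\sigma$-finite if its orthogonal families of non-zero tripotents
are countable. This agrees with the definition in \cite{BHKPP}, because such a
family has a weak$^*$-convergent sum, which is a tripotent majorizing it
\cite{Ho87}. The following result is \cite[Theorem 6.2]{BHKPP}.

\begin{theorem}
Let $N$ be a real JBW$^*$-triple. Then $N_*$ is 1-Plichko. It is WLD exactly
when $N$ is $\sigma$-finite, and it is then WCG.
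\end{theorem}

\begin{proof}
As observed in \cite[\S6]{BHKPP}, a symmetric $\varphi$ of norm one has its
support in $N$. Indeed, $\varphi(\tau e_\varphi)=1$ gives
$e_\varphi\le\tau e_\varphi$, and applying $\tau$ gives the reverse inequality.

Let $\Phi$ be a maximal set of symmetric norm-one functionals with pairwise
orthogonal supports. The complex subspace
$Z=\bigcap_{\varphi\in\Phi}M_0(e_\varphi)$ is $\tau$-invariant, so
$Z=(Z\cap N)+i(Z\cap N)$. If $Z\ne\{0\}$, then $Z\cap N$ contains a non-zero
tripotent $u$, by (F5). As before, take $\psi\in M_*$ with
$\norm{\psi}=\psi(u)=1$. The symmetric functional $\frac12(\psi+\psi^\sharp)$
has the same two properties. Its support therefore lies in $M_2(u)\subset Z$,
contrary to the maximality of $\Phi$. Hence $Z=\{0\}$. This means that $\Phi$ is
also maximal in the sense of Section~\ref{s:general}, and we construct $S$ from
it.

The map $R\psi=\operatorname{Re}\psi|_N$ is a bounded real-linear surjection of
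$M_*$ onto $N_*$, so $S'=R(S\cup iS)$ is linearly dense in $N_*$. Clearly
$D(S')\supset D(S)\cap N$, and the latter set contains $e_\psi$ for every
symmetric $\psi$ of norm one. Thus $D(S')$ is 1-norming.

If $N$ is $\sigma$-finite, then $\Phi$ is countable. In this case $D(S')=N$, and
$RT$ has dense range, where $T$ is the operator from Section~\ref{s:sigma}. So
$N_*$ is WLD and WCG. Finally, \eqref{e:sum} holds for tripotents in $N$ and
$\psi\in N_*$, as one sees by extending $\psi$ symmetrically. The proof of the
converse implication in Section~\ref{s:sigma} therefore applies to $N$ without
change.
\end{proof}

\end{document}
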